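\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Syl}{Syl}
\newcommand{\UNS}{\mathrm{UNS}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\title[Non-vanishing of the first Hochschild cohomology of blocks]{A short proof of the non-vanishing of the first Hochschild cohomology of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

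\begin{abstract}
Antrobus has proved that $\HH^1(B)\neq 0$ for every block $B$ with non-trivial defect group in characteristic $p>5$. We give a shorter proof. A trace computation in the source algebra reduces the theorem to a statement about conjugacy classes meeting the defect group. We check this for simple groups directly, mostly from the fact that a defect group is a Sylow subgroup of a centralizer. The proof uses the classification of finite simple groups, but no fusion systems, no Deligne--Lusztig theory and no earlier non-vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $p>0$ and $G$ a finite group. Fleischmann, Janiszczak and Lempken \cite{FJL} deduced from the classification of finite simple groups that $kG$ has an outer derivation whenever $p$ divides $|G|$. The corresponding statement for a single block was raised by Linckelmann in \cite{LinSurvey}, and is now known as his conjecture.

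\begin{conjecture}[Linckelmann]
Every block $B$ of $kG$ whose defect groups are non-trivial satisfies $\HH^1(B)\neq 0$.
\end{conjecture}

The purpose of this paper is to give a simpler proof of the following recent theorem.

\begin{theorem}[{Antrobus \cite[Theorem 1.2]{Ant}}]\label{thm:main}
Let $k$ be a field of characteristic $p>5$ and $G$ a finite group. If a block $B$ of $kG$ has a non-trivial defect group, then $\HH^1(B)\neq 0$.
\end{theorem}

Several cases were known before \cite{Ant}. Benson, Kessar and Linckelmann \cite{BKL} treated the symmetric groups, and Todea \cite{Todea} treated $p$-solvable groups and inertial blocks. Serwene and Todea \cite{ST} gave a partial reduction to quasisimple groups. Antrobus, Briggs and Rubio y Degrassi \cite{ABR} settled blocks of maximal defect for $p>5$, and Antrobus, Rubio y Degrassi and Wen \cite{ARW} dealt with the sporadic simple groups.

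The proof in \cite{Ant} shows that the Batalin--Vilkovisky operator is non-zero on $\HH^1(B)$, by finding a suitable element in the fusion system of $B$. It starts from the existence theorem of \cite{ABR}, which is itself proved by the classification. It then passes to quasisimple groups using the reduction theory of Kessar--Stancu and Serwene for block fusion systems, and goes through the classification again. For groups of Lie type it needs Enguehard's Jordan decomposition of blocks, the Mackey formula for Lusztig induction, and the realisability of the fusion systems of unipotent blocks. We use none of these results. Our argument is organised around the following notion, in which $H'$ denotes the derived subgroup of $H$.

\begin{definition}\label{def:uns}
Let $D$ be a $p$-subgroup of $G$. An element $x\in D$ is \emph{uniformly non-Schur} for $(G,D)$ if
\[
y\notin C_D(y)' \qquad\text{for every } y\in x^G\cap D .
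\]
We abbreviate the existence of such an $x$ to $\UNS(G,D)$.
\end{definition}

This involves only conjugacy in $G$, so it lifts at once from quotient groups. It also has the derived subgroup where \cite{ABR} and \cite{Ant} need the Frattini subgroup, which makes it easier to verify. The weaker condition suffices because we compute Hochschild homology over the Witt vectors before reducing modulo $p$.

\begin{theorem}\label{thm:criterion}
Let $p$ be any prime, and $B$ a block of $kG$ with defect group $D$. If $\UNS(G,D)$ holds, then $\HH^1(B)\neq 0$.
\end{theorem}

Since $\HH^1$ is a Morita invariant, it is enough to apply this to \emph{reduced} blocks, those left after the standard Fong and K\"ulshammer--Puig reductions (Proposition \ref{prop:reduced}).

\begin{theorem}\label{thm:existence}
Let $k$ be algebraically closed of characteristic $p>5$, and $B$ a reduced block of $kG$ with defect group $D\neq 1$. Then $\UNS(G,D)$ holds.
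\end{theorem}

Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}. Section \ref{sec:reduction} reduces Theorem \ref{thm:existence} to quasisimple groups, and Sections \ref{sec:sporalt} and \ref{sec:lie} treat these. In non-defining characteristic, one argument in linear algebra covers all the classical groups, and one dimension count covers all the exceptional groups. We do not reprove the intermediate result \cite[Theorem 1.6]{Ant} on fusion systems, which our route does not need.

\subsection*{Attribution}
The overall plan, a criterion followed by a reduction and a case check, is that of \cite{Ant}. Non-Schur elements, the exponent test and the induction in Lemma \ref{lem:sylow} come from \cite{FJL}. The case of a Sylow subgroup $D$ is known from \cite{FJL, ABR}, and we claim no novelty for our arguments in that case. Our cycle $1\otimes x$ is the value at $x$ of Connes' operator, which is dual to the operator used in \cite{ABR, Ant}. Taking a trace along the source algebra follows Linckelmann's treatment of block cohomology \cite{LinTransfer}. The decomposition of the natural module in Section \ref{sec:classical} is of the kind used by Weir \cite{Weir} and by Alperin and Fong \cite{AF} to describe Sylow and radical subgroups.

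\section{Preliminaries}

Extending scalars to the algebraic closure of $k$ turns a block into a product of blocks with the same defect groups. Hochschild cohomology commutes with this extension and with finite products of algebras. So from now on $k$ is algebraically closed. We write $\OO$ for its ring of Witt vectors. By a \emph{defect group of $G$} we mean a defect group of some block of $kG$. We put $x^g=g^{-1}xg$.

\subsection{Blocks}
We use the following standard results, none of which depends on the classification.

\begin{proposition}[{see \cite[Chapters 4 and 9]{Nav}}]\label{prop:defect}
Let $D$ be a defect group of $G$.
\begin{enumerate}[(i)]
\item There is a $p'$-element $z\in G$ with $D\in\Syl_p(C_G(z))$.
\item If $u\in Z(D)$, then $D$ is a defect group of $C_G(u)$.
\item If $G$ is a quotient of $G_1\times\dots\times G_t$ by a central subgroup, where $t\geq 1$, then $D$ is the image of $D_1\times\dots\times D_t$ for some defect groups $D_i$ of $G_i$.
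\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 15.1]{AlpBook}, \cite[Chapter 9]{Nav}}]\label{prop:normal}
Let $B$ be a block of $kG$ with defect group $D$. Suppose that $N\trianglelefteq G$ and that $B$ covers a $G$-stable block $c$ of $kN$.
\begin{enumerate}[(i)]
\item $D\cap N$ is a defect group of $c$. Hence $G=NN_G(D\cap N)$, by the Frattini argument.
\item If $G/N$ is a $p$-group, or if $C_G(D\cap N)\leq N$, then $B$ is the only block covering $c$, and $DN/N\in\Syl_p(G/N)$.
\end{enumerate}
\end{proposition}

A block $B$ of $kG$ is \emph{reduced} if the following holds whenever $N\trianglelefteq G$ and $B$ covers a block $c$ of $kN$: the block $c$ is $G$-stable, and if $c$ is nilpotent then $N\leq Z(G)O_p(G)$. The only nilpotent blocks we shall meet are blocks of nilpotent groups and blocks with central defect group.

\begin{proposition}[{Fong, K\"ulshammer--Puig \cite{KP}; see \cite[Section 6]{AE} for this form}]\label{prop:reduced}
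Every block is Morita equivalent to a reduced block with an isomorphic defect group.
\end{proposition}

The last result lists basic properties of Puig's source algebra of the block of $\OO G$ lifting $B$.

\begin{proposition}[{\cite[\S\S 38, 44]{Thev}, \cite[Chapter 6 and \S 8.7]{LinBook}}]\label{prop:source}
Let $B$ be a block of $kG$ with defect group $D$. There is an $\OO$-algebra $A$, containing $\OO D$ as a unital subalgebra, such that:
\begin{enumerate}[(i)]
\item $k\otimes_\OO A$ is Morita equivalent to $B$;
\item $A$ has a finite $\OO$-basis $Y$ stable under left and right multiplication by $D$, and each orbit of the $D$-$D$-biset $Y$ is isomorphic to a double coset $DgD$ with $g\in G$;
\item $|Y|/|D|$ is prime to $p$.
\end{enumerate}
\end{proposition}

\subsection{Hochschild homology}
Let $R$ be an $\OO$-algebra which is free over $\OO$. Then $\HH_1(R)$ is the middle homology of $R^{\otimes 3}\to R^{\otimes 2}\to R$, where tensor products are over $\OO$ and the maps are
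\[
a\otimes b\otimes c\mapsto ab\otimes c-a\otimes bc+ca\otimes b,
\qquad a\otimes b\mapsto ab-ba .
\]
For $a\in R$ we write $da\in\HH_1(R)$ for the class of the cycle $1\otimes a$. We need a small part of the centralizer decomposition.

\begin{lemma}\label{lem:detect}
Let $D$ be a finite group and $y\in D$. There is an $\OO$-linear map
\[
\varphi_y\colon \HH_1(\OO D)\longrightarrow \OO\otimes_{\mathbb Z} C_D(y)/C_D(y)'
\]
such that, for $u\in D$, we have $\varphi_y(du)=1\otimes [y]$ if $u\in y^D$, and $\varphi_y(du)=0$ otherwise.
\end{lemma}
\begin{proof}
For each $u\in y^D$ choose $t_u\in D$ with $u=t_uyt_u^{-1}$. Let $g,h\in D$. If $gh\in y^D$, then $t_{hg}^{-1}ht_{gh}$ centralizes $y$, and we send $g\otimes h$ to $1\otimes[t_{hg}^{-1}ht_{gh}]$. Otherwise we send $g\otimes h$ to $0$. Boundaries are sent to zero, because for $ghl\in y^D$ we have
\[
t_{hlg}^{-1}\,hl\,t_{ghl}=(t_{hlg}^{-1}\,h\,t_{lgh})(t_{lgh}^{-1}\,l\,t_{ghl}).
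\]
Finally, $t_u^{-1}ut_u=y$ for $u\in y^D$.
\end{proof}

\section{Uniformly non-Schur elements and non-vanishing}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $x$ be uniformly non-Schur for $(G,D)$, and take $A$ and $Y$ from Proposition \ref{prop:source}. We first show that $dx\neq 0$ in $\HH_1(A)$.

Let $\omega_1,\dots,\omega_n$ represent the orbits of $D$ acting on $Y$ from the right. They form a basis of $A$ as a right $\OO D$-module, and $p\nmid n$. Writing $a\omega_j=\sum_i\omega_ia_{ij}$ defines an algebra homomorphism $A\to M_n(\OO D)$. Composing it with the generalized trace \cite[\S 1.2]{Loday} gives a map
\[
\tau\colon\HH_1(A)\to\HH_1(\OO D),\qquad\text{induced by}\quad a\otimes b\mapsto\sum_{i,j}a_{ij}\otimes b_{ji}.
\]

Left multiplication by $x$ permutes the $n$ orbits $\omega_jD$. Let $J$ index the orbits that it fixes. As $x$ is a $p$-element, $|J|\equiv n\not\equiv 0\pmod p$. For $j\notin J$ we have $x_{jj}=0$. For $j\in J$ we have $x\omega_j=\omega_jx_{jj}$ with $x_{jj}\in D$, and Proposition \ref{prop:source}(ii) shows that $x_{jj}\in x^G$. Thus
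\[
\tau(dx)=\sum_{j\in J}dx_{jj},\qquad x_{jj}\in x^G\cap D .
\]
Since $p\nmid |J|$, there is $y\in x^G\cap D$ such that the number $m$ of $j\in J$ with $x_{jj}\in y^D$ is prime to $p$. Lemma \ref{lem:detect} gives $\varphi_y(\tau(dx))=m\otimes[y]$. By hypothesis $[y]$ is a non-trivial element of the finite $p$-group $C_D(y)/C_D(y)'$. As $m$ is a unit and $\OO$ is faithfully flat over $\mathbb Z_p$, we get $m\otimes [y]\neq 0$. Hence $dx\neq 0$.

The Hochschild complex of $A$ consists of finitely generated free $\OO$-modules. So $k\otimes_\OO\HH_1(A)$ is non-zero by Nakayama's lemma, and it embeds in $\HH_1(k\otimes_\OO A)$, computed over $k$, by the universal coefficient theorem. Morita invariance gives $\HH_1(B)\neq 0$. Finally, $B$ is isomorphic to its $k$-dual $B^*$ as a bimodule, so
\[
\HH^1(B)\cong\HH^1(B,B^*)\cong\HH_1(B)^*\neq 0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tests}
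Let $D$ be a $p$-subgroup of $G$. Each of the following implies $\UNS(G,D)$.
\begin{enumerate}[(i)]
\item $\exp(D')<\exp(D)$; for instance, $D$ is abelian and non-trivial.
\item For some $1\neq x\in D$, the Sylow $p$-subgroups of $C_G(x)$ are abelian.
\item For some $x\in D$ we have $x\notin C_G(x)'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), take $x\in D$ of largest order; then no conjugate of $x$ lies in $D'$. In (ii) and (iii), the hypothesis on $x$ passes to each $y\in x^G\cap D$, and $C_D(y)$ is a $p$-subgroup of $C_G(y)$.
\end{proof}

In particular we obtain the following, which contains the abelian defect theorem \cite[Theorem 1.3]{Ant}.

\begin{corollary}
For any prime $p$, a block $B$ whose defect group $D$ has $\exp(D')<\exp(D)$ satisfies $\HH^1(B)\neq 0$.
\end{corollary}

\section{Reduction to quasisimple groups}\label{sec:reduction}

\subsection{Quotients and subgroups}

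\begin{lemma}\label{lem:lift}
Let $D$ be a $p$-subgroup of $G$.
\begin{enumerate}[(i)]
\item If $N\trianglelefteq G$, then $\UNS(G/N,DN/N)$ implies $\UNS(G,D)$. The converse holds if $N$ is a central $p'$-subgroup.
\item If $D\leq H\leq G$ and $G=HN_G(D)$, then $\UNS(H,D)$ implies $\UNS(G,D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use bars for images in $G/N$, and choose $x\in D$ with $\bar x$ uniformly non-Schur. If $y\in x^G\cap D$ lay in $C_D(y)'$, then the conjugate $\bar y$ of $\bar x$ would lie in $C_{\bar D}(\bar y)'$. So $x$ is uniformly non-Schur. If $N$ is a central $p'$-subgroup, then $D$ is the set of $p$-elements of $DN$. So for each $x\in D$ the isomorphism $D\to\bar D$ maps $x^G\cap D$ onto $\bar x^{\bar G}\cap\bar D$, which gives the converse.

(ii) Every element of $x^G\cap D$ is the image of an element of $x^H\cap D$ under an automorphism of $D$.
\end{proof}

\subsection{Reduced blocks}
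The following statement is proved in Sections \ref{sec:sporalt} and \ref{sec:lie}, independently of this subsection. Here we deduce Theorem \ref{thm:existence} from it.

\begin{proposition}\label{prop:simple}
Let $p>5$, let $L$ be quasisimple, and put $S=L/Z(L)$. If $D\leq S$ is the image of a defect group of $L$ and $D\neq 1$, then $\UNS(S,D)$ holds.
\end{proposition}

\begin{lemma}\label{lem:sylow}
If $p>5$ and $1\neq P\in\Syl_p(G)$, then $\UNS(G,P)$ holds.
\end{lemma}
\begin{proof}
If $G$ is simple, apply Lemma \ref{lem:tests}(i) when $G$ is cyclic, and otherwise apply Proposition \ref{prop:simple} to the principal block. If $G$ has a normal subgroup $1<N<G$, use induction on $|G|$. When $P\not\leq N$, apply Lemma \ref{lem:lift}(i). When $P\leq N$, we have $G=NN_G(P)$, and Lemma \ref{lem:lift}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Since $B$ is reduced, Proposition \ref{prop:normal} applies to every normal subgroup of $G$.

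Suppose first that $G$ has no components, so that its Fitting subgroup $N$ contains $C_G(N)$. The blocks of $N$ are nilpotent with defect group $O_p(G)$. Hence $N=Z(G)O_p(G)$ and $D\cap N=O_p(G)$, and so $C_G(D\cap N)=C_G(N)\leq N$. Proposition \ref{prop:normal}(ii) now shows that $D\in\Syl_p(G)$, and Lemma \ref{lem:sylow} applies.

Now let $L$ be a component of $G$, let $L_1,\dots,L_t$ be its conjugates, and let $N\trianglelefteq G$ be their central product. The block of $N$ covered by $B$ is not nilpotent, so its defect group $D\cap N$ is not central in $N$. By Proposition \ref{prop:defect}(iii),
\begin{equation}\label{eq:noncentral}
D\cap L_i\not\leq Z(L_i)
\end{equation}
for some $i$. As $G=NN_G(D\cap N)$, the group $N_G(D\cap N)$ permutes the $L_i$ transitively, so \eqref{eq:noncentral} holds for all $i$.

Put $M=\bigcap_i N_G(L_i)$, a normal subgroup of $G$ containing $N$. Distinct components commute, so by \eqref{eq:noncentral} an element centralizing $D\cap L_i$ normalizes $L_i$. Thus $C_G(D\cap M)\leq M$, and $DM/M\in\Syl_p(G/M)$ by Proposition \ref{prop:normal}(ii). If $p$ divides $|G:M|$, we are done by Lemmas \ref{lem:sylow} and \ref{lem:lift}(i).

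Otherwise $M$ contains the normal subgroup $H$ generated by all $p$-elements of $G$. By Proposition \ref{prop:normal}(i), $D$ is a defect group of the block $c$ of $kH$ covered by $B$, and $G=HN_G(D)$. By Lemma \ref{lem:lift}(ii) it suffices to prove $\UNS(H,D)$.

If $H\neq H'$, then $H/H'$ is a non-trivial abelian $p$-group. A block of $H'$ covered by $c$ is covered by $B$, and so is stable. Hence $DH'=H$ by Proposition \ref{prop:normal}(ii), and we are done by Lemmas \ref{lem:tests}(i) and \ref{lem:lift}(i).

Finally suppose that $H=H'$. The group $H$ normalizes $L$, and contains $L$ by \eqref{eq:noncentral}. The group $\operatorname{Out}(L)$ is solvable by the Schreier conjecture, a standard consequence of the classification. So $H$ acts on $L$ by inner automorphisms. Thus $H$ is the central product of $L$ and $C_H(L)$, and $H/C_H(L)\cong L/Z(L)$. By Proposition \ref{prop:defect}(iii), the image of $D$ in this quotient is the image of a defect group of $L$. It is non-trivial by \eqref{eq:noncentral}. Proposition \ref{prop:simple} and Lemma \ref{lem:lift}(i) give $\UNS(H,D)$.
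\end{proof}

\section{Uniformly non-Schur elements in sporadic and alternating groups}\label{sec:sporalt}

We turn to Proposition \ref{prop:simple}, and keep its notation in this section and the next. By Lemma \ref{lem:tests}(i), \emph{we may and do assume that $D$ is non-abelian}.

\begin{lemma}\label{lem:central}
Let $Z$ be a central subgroup of a finite group $X$, and $z\in X$ a $p'$-element. The Sylow $p$-subgroups of $C_{X/Z}(zZ)$ are exactly the images of those of $C_X(z)$.
\end{lemma}
\begin{proof}
If $u\in X$ is a $p$-element with $[u,z]\in Z$, then the order of $[u,z]$ divides the orders of both $u$ and $z$, so $[u,z]=1$. Hence the image of $C_X(z)$ contains every $p$-element of $C_{X/Z}(zZ)$.
\end{proof}

Together with Proposition \ref{prop:defect}(i), this shows that
\begin{equation}\label{eq:centralizer}
D\in\Syl_p(C_S(s))\quad\text{for some $p'$-element } s\in S .
\end{equation}

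\subsection{Sporadic groups}
We count the Tits group as sporadic, and take all data from \cite{ATLAS}. As $D$ is non-abelian, $p^3$ divides $|S|$. For $p>5$ this leaves the Monster $\mathrm M$ at $p=7$ and the following five pairs, in which $|S|_p=p^3$.
\[
\begin{array}{c|ccccc}
(S,p) & (\mathrm{He},7) & (\mathrm{O'N},7) & (\mathrm{Fi}_{24}',7) & (\mathrm{J}_4,11) & (\mathrm{M},13)\\ \hline
\text{class of }x & 7A & 7B & 7A & 11B & 13A\\
|C_S(x)| & 7^2\cdot 24 & 7^2 & 7^2\cdot 360 & 11^2\cdot 2 & 13^2\cdot 432
\end{array}
\]
In these five cases $D$ is a Sylow subgroup, so it meets the class shown, and Lemma \ref{lem:tests}(ii) applies.

Let $S=\mathrm M$ and $p=7$. The Schur multiplier is trivial, so $D$ is a defect group of $S$. The elements of order $7$ form two classes $7A$ and $7B$, with centralizers $7\times\mathrm{He}$ and $7^{1+4}{:}2.A_7$. By Lemma \ref{lem:tests}(iii) it is enough to show that $D$ meets $7A$. Take $u\in Z(D)$ of order $7$, and suppose that $u\in 7B$. By Proposition \ref{prop:defect}(ii), $D$ is a defect group of $C_S(u)$. The normal subgroup $7^{1+4}$ of $C_S(u)$ contains its own centralizer, so $D\in\Syl_7(C_S(u))$ by Proposition \ref{prop:normal}. Then $|D|=7^6=|S|_7$, and $D$ meets $7A$.

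\subsection{Alternating groups}
Let $S=A_n$. As $p$ is odd, \eqref{eq:centralizer} makes $D$ a Sylow subgroup of $C_{S_n}(s)=\prod_j C_j\wr S_{a_j}$, where the cycle lengths $j$ are prime to $p$. So $D$ is a direct product of Sylow subgroups of symmetric groups, and hence of groups $X_i\wr C_p$ with each $X_i$ a possibly trivial $p$-group. Let $e$ be the largest exponent of an $X_i$. The group $D'$ lies in the product of the base groups, so $\exp(D')\leq e$. If $a\in X_i$ has order $e$ and $\sigma$ generates $C_p$, then $(a,1,\dots,1)\sigma$ has order $pe$. So Lemma \ref{lem:tests}(i) applies.

\section{Uniformly non-Schur elements in groups of Lie type}\label{sec:lie}

By the classification, it remains to treat $S=\bG^F/Z(\bG^F)$, where $\bG$ is a simple, simply connected algebraic group over $\overline{\mathbb F}_r$ and $F$ is a Steinberg endomorphism.

\subsection{Defining characteristic}
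Let $r=p$. Then $Z(\bG^F)$ is a $p'$-group, and since $p>5$ the group $\bG^F$ is the universal cover of $S$ \cite[Tables 24.2 and 24.3]{MT}. By Proposition \ref{prop:defect}(iii), $D$ is the image of a non-trivial defect group of $\bG^F$. Every such defect group is a Sylow subgroup \cite{Hum}, and so equals $\bU^F$ for the unipotent radical $\bU$ of an $F$-stable Borel subgroup.

The group $\bU^F$ contains a regular unipotent element $x$. Every regular unipotent element of $\bU$ has non-zero coordinates at all the simple roots, and so lies outside $\bU'$ (see \cite[\S 5.1]{Carter} for both facts). Hence $x$ is uniformly non-Schur for $(\bG^F,\bU^F)$, and Lemma \ref{lem:lift}(i) gives $\UNS(S,D)$.

\subsection{Classical groups in non-defining characteristic}\label{sec:classical}
Let $r\neq p$ and let $S$ be classical. Write $S=\Gamma'/Z$, where $Z$ is the group of scalars in $\Gamma'$, and $\Gamma$ is the full isometry group of a finite vector space $V$ of characteristic $r$. The form on $V$ is zero, or is a non-degenerate Hermitian, alternating or quadratic form. (For $r=2$ we regard odd-dimensional orthogonal groups as symplectic.) Lift the element $s$ of \eqref{eq:centralizer} to a $p'$-element $z\in\Gamma'$. By Lemma \ref{lem:central} there is $P\in\Syl_p(C_\Gamma(z))$ such that $D$ is the image of $P\cap\Gamma'$. Bars denote images in $S$.

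\emph{Step 1: decomposing $V$.}
Let $E$ be maximal among the normal elementary abelian subgroups of $P$. As $p$ is odd, every element of order $p$ in $C_P(E)$ lies in $E$, by a theorem of Alperin \cite{Alp64}. Put $V_0=C_V(E)$. Let $V_1,\dots,V_t$ be the non-zero spaces among the $[C_V(K),E]$, where $K$ runs over the subgroups of index $p$ in $E$. Coprime action gives an orthogonal direct sum
\[
V=V_0\perp V_1\perp\dots\perp V_t .
\]
The element $z$ preserves each summand, while $P$ preserves $V_0$ and permutes the others. For $i\geq1$, the group induced by $E$ on $V_i$ is generated by an element $c_i$ of order $p$ with no non-zero fixed vector in $V_i$. For $i\geq 0$, let $X_i$ be the group induced on $V_i$ by the stabilizer of $V_i$ in $P$. We view $c_i$ and $X_i$ inside $\Gamma$, acting trivially on the other summands.

The $p$-group $X=X_0\times\dots\times X_t$ centralizes $z$ and is normalized by $P$. Since $P\in\Syl_p(C_\Gamma(z))$, it follows that $X\leq P$. Each $\langle c_i\rangle$ is normal of order $p$ in $X_i$, hence central, so $X$ centralizes $E$. Therefore the elements of order $p$ in $X_i$ lie in $E\cap X_i$. This group is trivial for $i=0$, and is contained in $\langle c_i\rangle$ for $i\geq1$. So $X_0=1$, and for $i\geq 1$ the group $X_i$ has a unique subgroup of order $p$, which makes it cyclic. In particular $X$ is abelian.

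\emph{Step 2: choosing the element.}
An element of $P$ which preserves every summand lies in $X$. As $D$ is non-abelian, $P$ must move some summand. Among the summands moved by $P$, let $V_1$ have the least dimension, say $m$. Then $\dim V\geq pm>4m$. We may arrange the notation so that $c_1^g=c_2$ for some $g\in P$. Put
\[
x=c_1^{-1}c_2=[c_1,g]\in P\cap\Gamma' .
\]
This element has order $p$, and $[V,x]=V_1\oplus V_2$ has dimension $2m$. It is not a scalar on $[V,x]$: if it acts on $V_1$ as a scalar $\lambda$, then $\lambda$ has order $p$, and it acts on $V_2$ as $\lambda^{-1}\neq\lambda$.

\emph{Step 3: $\bar x$ is uniformly non-Schur.}
Since $O_p(Z)\leq P$, the group $P\cap\Gamma'$ contains all $p$-elements of the preimage of $D$ in $\Gamma'$. So every element of $\bar x^S\cap D$ is $\bar y$ for some conjugate $y\in P\cap\Gamma'$ of $x$. Put $W=[V,y]$. Then $\dim W=2m$, and $y$ is not a scalar on $W$.

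If $y$ moved a summand, it would permute cyclically $p$ summands of dimension at least $m$, giving $\dim W\geq(p-1)m>2m$. So $y\in X$. As $y$ has order $p$, it is a product of powers of the $c_i$. Hence $W$ is a sum of some of the $V_i$.

Let $C$ be the preimage of $C_D(\bar y)$ in $P\cap\Gamma'$. For $h\in C$ we have $y^h=\mu y$ for a scalar $\mu$. The fixed spaces of $y$ and $y^h$ have dimension $\dim V-2m>\frac12\dim V$, so they share a non-zero vector, and $\mu=1$. Thus $C$ centralizes $y$, and permutes the summands contained in $W$. A non-trivial orbit would span a subspace of dimension at least $pm>\dim W$. So $C$ preserves each of these summands $V_i$, and acts on it through the cyclic group $X_i$. Therefore $C'$ acts trivially on $W$. As $y$ is not a scalar on $W$, we have $y\notin C'Z$. That is, $\bar y\notin C_D(\bar y)'$, as required.

\subsection{Exceptional groups in non-defining characteristic}
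Let $r\neq p$ and let $S$ be exceptional, including the Suzuki, Ree and triality groups. Then $Z(\bG^F)$ has order at most $3$, so we may identify $D$ with a $p$-subgroup of $\bG^F$. By Lemma \ref{lem:lift}(i) it suffices to prove $\UNS(\bG^F,D)$. We use two classical facts.
\begin{enumerate}[(a)]
\item A finite $p$-subgroup of a connected reductive group over $\overline{\mathbb F}_r$ normalizes a maximal torus \cite[II.5.16]{SS}. In particular, it is abelian if $p$ does not divide the order of the Weyl group.
\item Centralizers of semisimple elements in the simply connected group $\bG$ are connected and reductive \cite[Theorems 14.2 and 14.16]{MT}.
\end{enumerate}

Let $\bT$ be a maximal torus normalized by $D$. As $D$ is non-abelian, there is $x\in D\setminus\bT$. Its image $w$ in the Weyl group is a non-trivial $p$-element. The Weyl groups of types $B_2$, $D_4$, $G_2$, $F_4$ and $E_6$ have orders with no prime divisor greater than $5$. Those of types $E_7$ and $E_8$ have orders $2^{10}\cdot3^4\cdot 5\cdot 7$ and $2^{14}\cdot3^5\cdot5^2\cdot 7$. So $\bG$ has type $E_7$ or $E_8$, and $w$ has order $p=7$.

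The characteristic polynomial of $w$ on the root lattice is divisible by the seventh cyclotomic polynomial, so the fixed sublattice has rank at most $2$. The roots fixed by $w$ thus form a simply laced system of rank at most $2$, and there are at most $6$ of them. As there are at most $240$ roots in all, $\langle w\rangle$ has at most $\lfloor 6+234/7\rfloor=39$ orbits on roots. The element $x$ permutes the root spaces in an orbit cyclically, so its fixed space on their sum has dimension at most $1$. Hence
\[
\dim C_{\bG}(x)\leq\dim\operatorname{Lie}(\bG)^x\leq\dim\bT+39\leq 47 .
\]
A simple algebraic group whose Weyl group has order divisible by $7$ has type $A_6$ or rank at least $7$, and so has dimension at least $48$. So $7$ does not divide the order of the Weyl group of $C_{\bG}(x)$. By (a) and (b), all finite $7$-subgroups of $C_{\bG}(x)$ are abelian, and Lemma \ref{lem:tests}(ii) gives $\UNS(\bG^F,D)$.

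\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases above exhaust the non-abelian finite simple groups. This proves Proposition \ref{prop:simple}, and with it Theorem \ref{thm:existence}. Now let $B$ be a block of $kG$ with defect group $D\neq1$, where $p>5$. We may assume that $k$ is algebraically closed. By Proposition \ref{prop:reduced} and the Morita invariance of $\HH^1$, we may also assume that $B$ is reduced. Then $\UNS(G,D)$ holds by Theorem \ref{thm:existence}, and $\HH^1(B)\neq0$ by Theorem \ref{thm:criterion}.
\end{proof}

\end{document}
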